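# The quadratic wave equation with fractional noise: well-posedness up to the sharp threshold in dimensions two and three

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Wick-renormalized quadratic wave equation in dimension $d\in\{2,3\}$, driven by a space-time fractional noise of index $H\in(0,1)^{d+1}$. We prove local well-posedness whenever $H_0+\sum_{i=1}^d\min(H_i,\frac34)>\frac{3d}4-\frac12$. For every other $H$, the square of the linear solution cannot be renormalized by deterministic counterterms. In dimension three the result covers noises up to a quarter of a derivative rougher than space-time white noise.

## 1. Introduction and results

Let $d\in\{2,3\}$ and let $\rho\in C_c^\infty(\mathbb R^d)$ be real. Following Deya [1], we study
$$\partial_t^2u-\Delta u+\rho^2u^2=\dot B,\qquad (u,\partial_tu)|_{t=0}=(\phi_0,\phi_1).$$
Here $\dot B$ is the fractional noise of index $H=(H_0,\dots,H_d)$. It is the real centered stationary Gaussian field with spectral measure
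$$|\omega|^{1-2H_0}d\omega\,\nu(d\eta),\qquad \nu(d\eta)=c_H^2\prod_{i=1}^d|\eta_i|^{1-2H_i}d\eta .$$
As in [1], $\dot B_n$ is its restriction to the frequencies $|\omega|,|\eta|\le2^n$. Put
$$\mathcal If(t)=\int_0^t\frac{\sin((t-s)|\nabla|)}{|\nabla|}f(s)\,ds,\qquad \Psi_n=\mathcal I\dot B_n,\qquad \sigma_n(t)=\mathbb E\Psi_n(t,x)^2,$$
and ${:}\Psi_n^2{:}=\Psi_n^2-\sigma_n$. The renormalized equation is
$$\partial_t^2u_n-\Delta u_n+\rho^2(u_n^2-\sigma_n)=\dot B_n.$$
Let $z$ be the free wave with data $(\phi_0,\phi_1)$. In terms of $v_n=u_n-\Psi_n$, the equation reads
$$v_n=z-\mathcal I\big(\rho^2({:}\Psi_n^2{:}+2\Psi_nv_n+v_n^2)\big).\tag{1}$$

### Previous results

Write $|H|=\sum_{i=0}^dH_i$. The limit $\Psi$ of $\Psi_n$ has spatial regularity just below $-\alpha$, where $\alpha=d-\frac12-|H|$.

* Deya [1] proved local well-posedness for $|H|>d-\frac34$, that is, for $\alpha<\frac14$.
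* For $d=2$, Deya [2] reached $|H|>1$, provided $H_1,H_2<\frac34$. Oh and Okamoto [5] obtained the corresponding range $\alpha<\frac12$ on $\mathbb T^2$, for isotropic noise that is white in time.
* For $d=3$, Gubinelli, Koch and Oh [4] treated space-time white noise on $\mathbb T^3$, where $|H|=2$ and $\alpha=\frac12$. Zhao [6] treated noise less than $\frac18$ of a derivative rougher, but for a system with two distinct propagation speeds.
* Assuming $H_1,\dots,H_d<\frac34$, Deya [3] showed that the second Picard iterate can be renormalized exactly when $|H|>\frac{3d}4-\frac12$. He noted that this does not give well-posedness in the three-dimensional range $|H|>\frac74$. He also left open the threshold when some $H_i>\frac34$.

### New results

Set
$$\kappa=H_0+\tfrac12-\sum_{i=1}^d\big(\tfrac34-H_i\big)_+=H_0+\sum_{i=1}^d\min\big(H_i,\tfrac34\big)-\big(\tfrac{3d}4-\tfrac12\big).$$

**Theorem 1.** *Let $\kappa>0$ and $(\phi_0,\phi_1)\in H^{3/4}\times H^{-1/4}(\mathbb R^d)$. Almost surely there is $T\in(0,1]$ with the following properties.*

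1. *For every $n$, equation (1) has a unique solution $v_n\in C([0,T];L^2\cap L^4)$. The whole sequence converges in this space to a limit $v$, at a rate $O(2^{-cn})$ with $c=c(H)>0$. Moreover $u_n\to u=\Psi+v$ in $C([0,T];H^{-3/4}_{\rm loc})$.*
2. *The sequences $\rho^2{:}\Psi_n^2{:}$ and $\rho^2\Psi_nv$ converge as distributions on $(0,T)\times\mathbb R^d$, and*
$$v=z-\lim_{n\to\infty}\mathcal I\big(\rho^2({:}\Psi_n^2{:}+2\Psi_nv+v^2)\big)\quad\text{in }C([0,T];L^2).\tag{2}$$
*The function $v$ is the only solution of (2) in the paracontrolled class $\mathcal P_T$ defined in Section 7.*
3. *On bounded sets of initial data, $T$ can be chosen uniformly and $v$ is a Lipschitz function of the data.*

**Theorem 2.** *Let $\kappa\le0$ and $0\le f\in C_c^\infty((0,\infty)\times\mathbb R^d)$, $f\ne0$. For every deterministic sequence $c_n$,*
$$\Big|\int f\,\Psi_n^2\,dt\,dx-c_n\Big|\to\infty\quad\text{in probability.}$$

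Take $f=\rho^2\varphi$ with $\rho\neq0$, and note that $\langle\mathcal Ig,(\partial_t^2-\Delta)\varphi\rangle=\langle g,\varphi\rangle$. It follows that for $\kappa\le0$ no deterministic counterterm makes $\rho^2\Psi_n^2$ or $\mathcal I(\rho^2\Psi_n^2)$ converge on any time interval, even along a subsequence.

So **the equation is locally well-posed for every $H$ for which its Wick square exists**. This is sharpness in the sense of [3, 5]. We make no claim about $u_n$ itself when $\kappa\le0$; see [7, 8] for related regimes.

For $d=3$ and spatial indices at most $\frac34$, Theorem 1 gives the full range $|H|>\frac74$, that is, $\alpha<\frac34$. This compares with $\alpha<\frac14$ in [1] and $\alpha=\frac12$ in [4]. In both dimensions the restriction $H_i<\frac34$ is removed.

The theorems also show that the extension to all $|H|>d-\frac56$ conjectured in [1] fails: take $H=(0.1,0.1,0.99)$ or $H=(0.1,0.1,0.99,0.99)$.

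### Method

The condition $\kappa>0$ says that the spectral density of $\Psi$, averaged over unit cubes, is square summable with a little room. Combined with lattice counting, this controls the expansion of the solution up to fourth order.

The paracontrolled ansatz follows Gubinelli, Koch and Oh [4], who build on Gubinelli, Imkeller and Perkowski. Random operator bounds in $X^{s,b}$ spaces go back to Bourgain [9] and were developed in [10, 11, 12]. Deriving them from the noncommutative Khintchine inequality is also a known device. Lemma 5 is a variant of the counting estimates in [11]. Identity (14) is an exact form of the symmetrization, or "sine cancellation", used in [4, 11, 12].

## 2. Set-up

Until Section 8 we assume $\kappa>0$. Fix
$$\epsilon=\tfrac1{100}\min(\kappa,H_0),\qquad b=\tfrac12-\epsilon,\qquad \mu(\xi)=\langle\xi\rangle^{2\epsilon-1-2H_0}\prod_{i=1}^d\langle\xi_i\rangle^{1-2H_i},$$
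where $\langle\cdot\rangle=(1+|\cdot|^2)^{1/2}$. The measure $\langle\eta\rangle^{2\epsilon-1-2H_0}\nu(d\eta)$ gives mass $O(\mu(\xi))$ to the unit ball around $\xi$. Also $\mu(\xi+\eta)\lesssim\mu(\xi)\langle\eta\rangle^6$.

Choose real cutoffs $\tilde\rho\in C_c^\infty(\{|x|<r_0\})$, equal to $1$ on $\operatorname{supp}\rho$, and $\chi\in C_c^\infty((-2,2))$, equal to $1$ on $[-1,1]$. We work on the space-time torus $(\mathbb R/2\pi L\mathbb Z)^{1+d}$ with $L=r_0+10$, and return to $\mathbb R^d$ in Section 7. Sums over frequencies run over the dual lattice, and $e_q$ denotes the character of frequency $q$.

For $q=(\tau,\xi)$ put
$$[q]=\langle\xi\rangle,\qquad\lambda(q)=\langle|\tau|-|\xi|\rangle .$$
We constantly use
$$[q+k]\lesssim[q][k],\qquad \lambda(q+k)\lesssim\lambda(q)\langle k\rangle,\qquad \langle q\rangle\lesssim[q]\lambda(q).$$
The letters $K,M,N,N'$ denote dyadic integers. We write $q\sim N$, or $\xi\sim N$, if $N\le\langle\xi\rangle<2N$, and $P_N$ is the corresponding Fourier projection. Summing coordinate by coordinate gives $\sum_{\xi\sim N}\mu(\xi)^2\lesssim N^{4\epsilon-4\kappa}\log^d(2N)$. Hence
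$$\sum_{\xi\sim N}\mu(\xi)^2\lesssim N^{-40\epsilon},\qquad\sum_{\xi\sim N}\mu(\xi)\lesssim N^{3/2-20\epsilon}.\tag{3}$$

The space $X^{s,\beta}$ has norm $\|f\|_{s,\beta}=\|[q]^s\lambda(q)^\beta\hat f(q)\|_{\ell^2}$. Since $1-b>\frac12$, we have $X^{s,1-b}\subset C_tH^s$. For a time interval $J$,
$$\|1_Jf\|_{s,b}\lesssim|J|^\epsilon\|f\|_{s,1-b}.\tag{4}$$
To see this, split $\hat f$ according to the sign of $\tau$, and shift $\tau$ by the lattice point nearest $\pm|\xi|$. Then apply the one-dimensional facts $H^b\cdot H^{1-b}\subset H^b$ and $\|1_J\|_{H^b}\lesssim|J|^{1/2-b}$.

Let $I$ be convolution in time with $1_{t\ge0}\chi(t)\sin(t|\nabla|)/|\nabla|$. If $f$ is supported in $0\le t\le2$, then $If=\mathcal If$ for $0\le t\le1$. Write $e^t\chi(t)=\int\theta(\sigma)e^{i\sigma t}d\sigma$ with $\theta$ a Schwartz function. The symbol of $I$ is
$$G(\tau,\xi)=\int\frac{\theta(\sigma)\,d\sigma}{p(\tau-\sigma,\xi)},\qquad p(\tau,\xi)=|\xi|^2+(1+i\tau)^2.\tag{5}$$
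Since $|p(\tau,\xi)|=\langle\tau-|\xi|\rangle\langle\tau+|\xi|\rangle$, we get
$$|G(q)|\lesssim[q]^{-1}\lambda(q)^{-1},\qquad I:X^{s-1,-b}\to X^{s,1-b}.$$

We split multiplication by a function $V$ as $V=V^\uparrow+V^\downarrow$, where
$$V^\uparrow=\sum_{K>M}P_KVP_M,\qquad V^\downarrow=\sum_{K\le M}P_KVP_M .$$

## 3. The covariance

Extend $\Psi_n$ by zero to $t<0$ and set $\Psi_0=0$. The fields $\psi_j=2^{\epsilon j}(\Psi_j-\Psi_{j-1})$, $j\ge1$, are independent. For $t,t'\ge0$,
$$\mathbb E\,\psi_j(t,x)\psi_j(t',x')=\int C_j(t,t',|\eta|)e^{i\eta\cdot(x-x')}\nu(d\eta),$$
where
$$C_j(t,t',r)=2^{2\epsilon j}\int1_{A_j}(\omega,r)\,\gamma_t\overline{\gamma_{t'}}\,|\omega|^{1-2H_0}d\omega,\qquad \gamma_t=\gamma_t(\omega,r)=\int_0^t\frac{\sin((t-s)r)}re^{i\omega s}ds .$$
Here $A_j=\{2^{j-1}<\max(|\omega|,r)\le2^j\}$, with the lower bound omitted when $j=1$.

A *block* is a field $V=a(x)\chi(t)\psi_j(t,x)$ with $a\in\{-2\rho^2,\frac12\tilde\rho\}$, viewed on the torus. In Sections 3–6 we fix four blocks $V_1,\dots,V_4$, not necessarily distinct. **All constants are independent of their indices $j$.** A block is smooth in $x$ and Lipschitz in $t$, and its Fourier series converges absolutely. This justifies the expansions below. Put
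$$c(k,l)=\sum_{i,i'=1}^4|\mathbb E\,\hat V_i(k)\hat V_{i'}(l)|,$$
so that $c(k,l)=c(l,k)=c(-k,-l)$.

**Lemma 3.** *For every $\xi$, writing $k=(\tau,\xi)$,*
$$\sum_\tau\sum_lc(k,l)\,[k+l]^2\big(\lambda(k)+\langle k+l\rangle\big)^{2b}\lesssim\mu(\xi).$$

*Proof.* Let $\Gamma(\tau)=\int_0^\infty\chi(t)\gamma_te^{-i\tau t}dt$. The Laplace transform of $\gamma$ at $1+i\tau$ is $(1+i(\tau-\omega))^{-1}(r^2+(1+i\tau)^2)^{-1}$. Convolving with $\theta$ gives
$$|\Gamma(\tau)|\lesssim\langle\tau-\omega\rangle^{-1}\langle\tau-r\rangle^{-1}\langle\tau+r\rangle^{-1}.$$
With $l=(\tau',\xi')$ and $r=|\eta|$, each term of $c(k,l)$ is at most a constant times
$$\iint(\langle r\rangle+|\omega|)^{2\epsilon}\,\big|\hat a(\xi-\eta)\,\hat a'(\xi'+\eta)\,\Gamma(\tau)\Gamma(-\tau')\big|\,|\omega|^{1-2H_0}d\omega\,\nu(d\eta),$$
where $a,a'$ are the spatial cutoffs of the two blocks. We treat $\omega>0$; the other half is symmetric.

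The weight in the lemma is bounded by $\langle\tau-r\rangle^{2b}+\langle-\tau'-r\rangle^{2b}$, times powers of $\langle\xi-\eta\rangle\langle\xi'+\eta\rangle$. These powers are absorbed by $\hat a$ and $\hat a'$. Setting $\Gamma_\beta=\sum_\tau\langle\tau-r\rangle^\beta|\Gamma(\tau)|$, it therefore suffices to prove
$$\int_0^\infty(\langle r\rangle+\omega)^{2\epsilon}\,\Gamma_0\Gamma_{2b}\,\omega^{1-2H_0}d\omega\lesssim\langle r\rangle^{2\epsilon-1-2H_0}.\tag{6}$$
For $\beta\in\{0,2b\}$ and real $y,y'$ we use $\sum_\tau\langle\tau-y\rangle^{-1}\langle\tau-y'\rangle^{\beta-1}\lesssim\langle y-y'\rangle^{\beta-1+\epsilon/2}$.

Suppose $\omega\le4\langle r\rangle$. We have $\langle\tau+r\rangle\gtrsim\langle r\rangle$ for $\tau\ge-r/2$, and $\langle\tau-\omega\rangle\gtrsim\langle r\rangle$ otherwise. Thus $\Gamma_\beta\lesssim\langle r\rangle^{-1}\langle\omega-r\rangle^{\beta-1+\epsilon/2}$, and
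$$\Gamma_0\Gamma_{2b}\lesssim\langle r\rangle^{-2}\langle\omega-r\rangle^{-1-\epsilon}.$$

Suppose $\omega>4\langle r\rangle$. Splitting at $|\tau-\omega|=\omega/2$ gives $\Gamma_\beta\lesssim\omega^{-1}\langle r\rangle^{\beta-1+\epsilon/2}$, and
$$\Gamma_0\Gamma_{2b}\lesssim\omega^{-2}\langle r\rangle^{-1-\epsilon}.$$

Integrating these two bounds gives (6), since $\epsilon<H_0<1$. ∎

**Lemma 4.** *For $0\le t'\le t\le2$,*
$$C_j(t,t',r)=g_j(r)\,t'\cos((t-t')r)+O(\mathcal E_j(r)),$$
*where*
$$g_j(r)=\pi2^{2\epsilon j}r^{-1-2H_0}1_{2^{j-1}<r\le2^j},\qquad\mathcal E_j(r)=\langle r\rangle^{2\epsilon-1-2H_0}\sum_{R\in\{0,2^{j-1},2^j\}}\langle r-R\rangle^{-2b}.$$

*Proof.* Direct integration gives $|\gamma_t|\lesssim\langle r\rangle^{-1}\langle|\omega|-r\rangle^{-1}$. The cases $j=1$ and $r>2^j$ are immediate, so let $j\ge2$.

If $r\le2^{j-1}$, then $2^{j-1}<|\omega|\le2^j$ on $A_j$. Hence
$$|C_j|\lesssim2^{j(1+2\epsilon-2H_0)}\langle r\rangle^{-2}\langle2^{j-1}-r\rangle^{-1}\lesssim\mathcal E_j(r),$$
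as one sees by treating $r<2^{j-2}$ and $r\ge2^{j-2}$ separately.

If $2^{j-1}<r\le2^j$, Plancherel's theorem gives
$$\int_{\mathbb R}\gamma_t\overline{\gamma_{t'}}\,d\omega=\frac{2\pi}{r^2}\int_0^{t'}\sin((t-s)r)\sin((t'-s)r)\,ds=\frac{\pi t'}{r^2}\cos((t-t')r)+O(r^{-3}).$$
It remains to observe that
$$\int_{\mathbb R}\frac{\big|1_{|\omega|\le2^j}|\omega|^{1-2H_0}-r^{1-2H_0}\big|}{\langle|\omega|-r\rangle^2}\,d\omega\lesssim r^{1-2H_0}\Big(\frac{\log r}r+\frac1{\langle2^j-r\rangle}\Big).\qquad∎$$

## 4. Counting estimates

**Lemma 5.** *For $\tau\in\mathbb R$, $\xi\in\mathbb R^d$ with $\langle\xi\rangle\approx M$, and any choice of signs,*
$$\sum_{\langle\eta\rangle\approx N,\ \langle\xi+\eta\rangle\approx K}\big\langle\tau\pm|\eta|\pm|\xi+\eta|\big\rangle^{-2b}\lesssim N^{2\epsilon}\,\frac{NK\min(N,K)}M .$$

*Proof.* The phase $\pm|\eta|\pm|\xi+\eta|$ ranges over an interval of length $O(N)$. So it suffices to show that it lies in a given unit interval for $O(NK\min(N,K)/M)$ points $\eta$.

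We may assume $M\lesssim\max(N,K)$. If $d=2$ or $|\xi|\le1$, the trivial count $\min(N,K)^d$ suffices. Otherwise, thicken the lattice points to cubes and use the coordinates $r_1=|\eta|$, $r_2=|\xi+\eta|$. After integration in the angle around $\xi$, the volume element is $2\pi|\xi|^{-1}r_1r_2\,dr_1dr_2$. The admissible pairs $(r_1,r_2)$ have area $O(\min(N,K))$. ∎

For a positive measure $m$ on $\mathbb R^{1+d}$, write $m\in\mathcal M_\beta$ if
$$\int_{\mathbb R\times\{|\eta-\xi|\le1\}}\lambda^\beta\,dm\lesssim\mu(\xi)\quad\text{for all }\xi.$$
Functions on the lattice are regarded as measures. Define
$$f_K(q)=\int_{q+k\sim K}\frac{m(dk)}{\lambda(q+k)^b},\qquad\Phi(q,k)=\frac1{[q+k]}\min\Big(1,\frac{[q]}{[q+k]}\Big)^{1/2}.$$

**Lemma 6.** *If $m\in\mathcal M_b$, then*
$$f_K(q)\lesssim K(1+K/M)^{1/2}(K+M)^{-10\epsilon}\qquad(q\sim M),\tag{7}$$
$$\sum_{\xi\sim M}\sup_\tau f_K(\tau,\xi)^2\lesssim K^5M^{-20\epsilon}\qquad(K\le M),\tag{8}$$
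$$\sup_q\int\Phi(q,k)\lambda(q+k)^{-b}\,m(dk)\lesssim1.\tag{9}$$
*If $m,m'\in\mathcal M_{2b}$, then*
$$\iint_{k\sim N,\ k'\sim N',\ k+k'\sim K}\frac{m(dk)\,m'(dk')}{\lambda(k+k')^{2b}}\lesssim(NN')^{-19\epsilon}K^{3/2}\min(K,N)^{1/2},\tag{10}$$
$$\iint\Phi(q,k)\lambda(q+k)^{-2b}\,m(dq)\,m'(dk)\lesssim1.\tag{11}$$

*Proof.* For $q=(\tau,\xi)$ and $k=(\sigma,\eta)$, some choice of signs satisfies $\langle\tau\pm|\eta|\pm|\xi+\eta|\rangle\lesssim\lambda(k)\lambda(q+k)$. Round $\eta$ to the lattice, and apply Cauchy–Schwarz and Lemma 5. This gives
$$f_K(q)\lesssim\sum_{N\lesssim K+M}N^\epsilon K\Big(\frac NM\Big)^{1/2}\Big(\sum_{\eta\sim N,\ \langle\xi+\eta\rangle\approx K}\mu(\eta)^2\Big)^{1/2}.$$
Now (3) gives (7). The $\ell^2_\xi$ norm of the last factor is $O(K^{3/2}N^{-20\epsilon})$, which gives (8). Summing (7) over $K$ with the weight $\Phi$ gives (9).

In the same way, the left side of (10) is bounded by sums of the form
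$$\sum_{\eta,\eta'}\mu(\eta)\mu(\eta')\big\langle|\eta|\pm|\eta'|\pm|\eta+\eta'|\big\rangle^{-2b}$$
over the corresponding ranges. By Lemma 5 and Schur's test, this kernel has $\ell^2$ operator norm
$$\lesssim(NN')^\epsilon K\min(K,N)^{1/2}\min(K,N')^{1/2}.$$
With (3) this proves (10).

By (10), each dyadic piece of (11) is $O((NN')^{-19\epsilon})$. Only $K\lesssim N+N'$ occurs, so the pieces are summable. ∎

From now on we set
$$m(k)=\sum_lc(k,l)[k+l]^2,\qquad m^*(k)=\sum_lc(k,l)[k+l]^2\langle k+l\rangle^b,$$
and $f_K$ refers to this $m$. The function $m$ is even. By Lemma 3, $m\in\mathcal M_{2b}$ and $m^*\in\mathcal M_b$. By (3),
$$\sum_km(k)[k]^{\epsilon-3/2}\lambda(k)^{2b}\lesssim1.\tag{12}$$

## 5. The contracted operator

The next proposition is the step that needs a cancellation.

**Proposition 7.** *Let $V,V'$ be among the four blocks, and let $\Sigma$ be the deterministic operator $f\mapsto\mathbb E[V\,I(V'f)]$. Let $\Pi_\xi$ be the projection onto the spatial frequency $\xi$.*

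*(a) $\|\Pi_{\xi'}\Sigma\Pi_\xi\|_{X^{0,b}\to X^{0,-b}}\lesssim\langle\xi-\xi'\rangle^{-10}$. In particular, $\Sigma:X^{s,b}\to X^{s,-b}$ is bounded for $|s|\le1$.*

*(b) $\sum_qm(q)\|I\Sigma e_q\|_{L^2}\lesssim1$.*

*(c) $\mathbb E[V^\downarrow IV']$ and $\mathbb E[V^\downarrow I(V')^\uparrow]$ are bounded from $X^{0,b}$ to $X^{0,-b}$.*

*Proof.* We have $\Sigma=0$ unless $V=a\chi\psi_j$ and $V'=a'\chi\psi_j$ with the same $j$. The kernel of $I$ is supported in $|x|\le t\le2$, so periodization does not affect the computation of $\Sigma$. With $t_+=\max(t,0)$, Lemma 4 gives
$$\Sigma f=a\chi\,S(t_+\chi a'f)+a\chi\,S'(\chi a'f).\tag{13}$$
Here $S$ is the space-time multiplier with symbol
$$S(q)=\int G(q+k)\,m_0(dk),\qquad m_0=\frac12\sum_\pm\int\delta_{(\pm|\eta|,\eta)}\,g_j(|\eta|)\,\nu(d\eta).$$
The measure $m_0$ is even, is carried by the light cone, and belongs to $\mathcal M_{2b}$. The operator $S'$ preserves spatial frequencies. At frequency $\xi$, its kernel in $(t,t')$ is $O(h_1(\xi))$, where
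$$h_1(\xi)=\int\mathcal E_j(|\eta|)\langle\xi+\eta\rangle^{-1}\nu(d\eta).$$

*The main term.* Let $q=(\tau,\xi)$, and let $k=(\sigma,\eta)$ satisfy $|\sigma|=|\eta|$. Then $p(q+k)+p(q-k)=2p(q)$, so
$$\frac1{p(q+k)}+\frac1{p(q-k)}=\frac{2p(q)}{p(q+k)\,p(q-k)}.\tag{14}$$
Suppose that $|p(q-k)|\ge|p(q+k)|$. We claim that
$$\frac{|p(q)|}{|p(q-k)|}\lesssim\min\Big(1,\frac{\lambda(q)[q]}{[q+k]}\Big).$$
The bound by $1$ follows from the identity preceding (14). For the other bound there are two cases.

* If $|\tau|\le2|\xi|$, use $|p(q)|\lesssim\lambda(q)[q]$ and $|p(q-k)|\ge|p(q+k)|\ge[q+k]$.
* If $|\tau|>2|\xi|$, then $\lambda(q)\approx\langle\tau\rangle$ and $|p(q)|\approx\langle\tau\rangle^2$. Also
$$|p(q+k)-p(q-k)|=4|\xi\cdot\eta-\sigma\tau+i\sigma|\gtrsim\langle\tau\rangle|\eta|.$$
Thus $|p(q-k)|\gtrsim\langle\tau\rangle(\langle\tau\rangle+|\eta|)\gtrsim\langle\tau\rangle[q+k]$.

This proves the claim. By symmetry in $\pm k$, the modulus of (14) is always
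$$\lesssim\lambda(q)^{1/2}\sum_\pm\Phi(q,\pm k)\lambda(q\pm k)^{-1}.$$
Put $h_0(q)=\int\Phi(q,k)\lambda(q+k)^{-2b}m_0(dk)$, and note that $h_0(q+l)\lesssim h_0(q)\langle l\rangle^{2b}[l]^2$. The evenness of $m_0$, together with (5), (9) and (11), gives
$$|S(q)|\lesssim\lambda(q)^{1/2}h_0(q),\qquad\sup h_0\lesssim1,\qquad\sum_qm(q)[q]^{-1}h_0(q)\lesssim1.\tag{15}$$

*The error term.* We show that
$$\sup h_1\lesssim1,\qquad\sum_\xi\mu(\xi)\langle\xi\rangle^{-1}h_1(\xi)\lesssim1.\tag{16}$$
A spherical shell of unit thickness contains $O(K^2)$ lattice points of any ball of radius $K$. Since $4b>1$, Cauchy–Schwarz and (3) give
$$h_1(\xi)\lesssim\sum_{N,K}K^{-1}\min(N,K)N^{-20\epsilon}\lesssim1.$$
For the second bound, $\mu\in\ell^2$ and $d\le3$ give
$$\sum_\xi\frac{\mu(\xi)}{\langle\xi\rangle\langle\xi+\eta\rangle}\lesssim\Big(\sum_\xi\langle\xi\rangle^{-2}\langle\xi+\eta\rangle^{-2}\Big)^{1/2}\lesssim\langle\eta\rangle^{-1/2}.$$
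The measure $\nu$ is homogeneous, so its radial density is a power of $r$. The average of $\langle r-R\rangle^{-2b}$ over $r\approx N$ is $O(N^{-2b})$, uniformly in $R$. Hence, by (3),
$$\int_{\eta\sim N}\mathcal E_j(|\eta|)\langle\eta\rangle^{-1/2}\nu(d\eta)\lesssim N^{-1/2-2b}N^{3/2-20\epsilon}=N^{-18\epsilon}.$$
Summing over $N$ proves (16).

*Proof of (a) and (b).* Since $2b\ge\frac12$, (15) and (16) show that $S$ and $S'$ map $X^{0,b}$ to $X^{0,-b}$. The Fourier coefficients of the cutoffs in (13) decay rapidly in $\xi$ and at least like $\langle\tau\rangle^{-2}$. This gives (a).

The same decay and $\|If\|_{L^2}\lesssim\|f\|_{-1,-1}$ give
$$\|I\Sigma e_q\|_{L^2}\lesssim[q]^{-1}h_0(q)+\sum_\zeta\langle\zeta\rangle^{-20}\langle\xi+\zeta\rangle^{-1}h_1(\xi+\zeta).$$
Here we used $2b<1$ to sum over shifts of $\tau$. Now (b) follows from (15) and (16).

*Proof of (c).* The difference between $\Sigma$ and either operator has matrix entries, from $q$ to $q'$, bounded by
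$$\sum_{\tilde q}c(\tilde q-q,\,q'-\tilde q)\,|G(\tilde q)|\,1_{[\tilde q]\le2\max([q],[q'])}.$$
On this set $[\tilde q]\lesssim[q][q'-q]$, so $|G(\tilde q)|\lesssim[q'-q]\,\Phi(q,\tilde q-q)\lambda(\tilde q)^{-1}$. By (9), the sum of the entries over $q'$ is $O(1)$. By symmetry, so is the sum over $q$. Schur's test shows that the difference is bounded on $L^2$. ∎

## 6. Stochastic estimates

Set
$$\mathcal Z=X^{1/4,1-b}\cap C_tL^4_x,\qquad\mathcal R=X^{3/4,1-b}.$$
By Sobolev embedding, $\mathcal R\subset\mathcal Z$.

**Proposition 8.** *Let $Y=I({:}V_1V_2{:})$ and $Z=I(V_3Y)$. Each of the following norms has expectation $O(1)$:*
$$\|IV_1^\uparrow\|_{X^{1/4,b}\to\mathcal Z},\qquad\|IV_1^\downarrow\|_{X^{3/4,b}\to\mathcal R},\qquad\|IV_2^\downarrow IV_1^\uparrow\|_{X^{1/4,b}\to\mathcal R},$$
$$\|V_1\|_{C_tH^{-3/4}},\qquad\|Y\|_{C_tL^4},\qquad\|Z\|_{\mathcal Z},\qquad\|IV_4^\downarrow Z\|_{\mathcal R}.$$

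We use three standard Gaussian facts; see [14] for Wick products and hypercontractivity.

**(G1)** Schur's test gives $\mathbb E|\sum_kA(k)\hat V_i(k)|^2\le\sum_k|A(k)|^2m(k)$. Taking tensor products and symmetrizing, we get for $r\le4$
$$\mathbb E\Big|\sum A(k_1,\dots,k_r)\,{:}\hat V_{i_1}(k_1)\cdots\hat V_{i_r}(k_r){:}\Big|^2\lesssim\sum|A|^2\,m(k_1)\cdots m(k_r).$$

**(G2)** Let $F(y)$ be a continuous Hilbert-space-valued field on a torus, lying in Wiener chaoses of bounded order. Suppose that
$$\mathbb E\|F(y)\|^2+|y-y'|^{-\epsilon}\,\mathbb E\|F(y)-F(y')\|^2\le A^2 .$$
Then $\mathbb E\sup_y\|F(y)\|^2\lesssim A^2$, by hypercontractivity and Kolmogorov's criterion. Since $|e_q(y)-e_q(y')|^2\lesssim\langle q\rangle^\epsilon|y-y'|^\epsilon$, taking a supremum costs a factor $\langle q\rangle^\epsilon$ in our variance bounds.

**(G3)** The noncommutative Khintchine inequality [13] states the following. For a centered Gaussian Hilbert–Schmidt operator $\mathcal T$ and Schatten norms $S_\ell$ with $2\le\ell<\infty$,
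$$(\mathbb E\|\mathcal T\|_{S_\ell}^\ell)^{1/\ell}\lesssim_\ell\|(\mathbb E\mathcal T^*\mathcal T)^{1/2}\|_{S_\ell}+\|(\mathbb E\mathcal T\mathcal T^*)^{1/2}\|_{S_\ell}.$$
If $\|\mathbb E\mathcal T^*\mathcal T\|$ and $\|\mathbb E\mathcal T\mathcal T^*\|$ are at most $A^2$, the right side is at most $2A^{1-2/\ell}(\mathbb E\|\mathcal T\|_{S_2}^2)^{1/\ell}$.

*Proof of Proposition 8.*

**Step 1: one multiplication.** Let $V$ be one of the blocks, and put $N_+=\max(K,M)$, $N_-=\min(K,M)$. Consider $\mathcal T=\lambda^{-b}P_KVP_M\lambda^{-b}$ on $L^2$, where $\lambda$ acts as a Fourier multiplier. By (G1) and (7),
$$\mathbb E\|\mathcal Tg\|_{L^2}^2\le\sum_{q\sim M}|\hat g(q)|^2f_K(q)\lesssim N_+^{3/2-10\epsilon}N_-^{-1/2}\|g\|_{L^2}^2 .$$
The same bound holds for $\mathcal T^*$, which has the same form with $K$ and $M$ exchanged. Since $4b>1$, we also have the crude bound $\mathbb E\|\mathcal T\|_{S_2}^2\lesssim N_+^5$. Taking $\ell$ large in (G3) gives
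$$\big(\mathbb E\|P_KVP_M\|^2_{X^{0,b}\to X^{0,-b}}\big)^{1/2}\lesssim N_+^{3/4-4\epsilon}N_-^{-1/4}.\tag{17}$$
Dyadic summation bounds $IV^\downarrow:X^{3/4,b}\to\mathcal R$ and $IV^\uparrow:X^{1/4,b}\to X^{1/4,1-b}$.

For the $L^4$ bound let $M<N$. Apply (G2) to the linear functional $g\mapsto(IP_NVP_Mg)(y)$ on $X^{0,b}$. By (G1), Cauchy–Schwarz and (8),
$$\mathbb E\|IP_NVP_M\|^2_{X^{0,b}\to L^\infty}\lesssim\sum_{q\sim N}\langle q\rangle^\epsilon|G(q)|^2f_M(q)\lesssim N^{\epsilon-2}N^{3/2}M^{5/2}N^{-10\epsilon}.$$
So the expected norm into $L^\infty$ is $O(N^{-1/4-4\epsilon}M^{5/4})$. By (17), the expected norm into $C_tL^2$ is $O(N^{-1/4-4\epsilon}M^{-1/4})$. Hölder's inequality gives
$$\mathbb E\|IP_NVP_M\|_{X^{1/4,b}\to C_tL^4}\lesssim N^{-4\epsilon}(M/N)^{1/4},$$
which is summable over $M<N$.

**Step 2: two multiplications.** We must bound $V_2^\downarrow IV_1^\uparrow:X^{1/4,b}\to X^{-1/4,-b}$. Its mean is bounded by Proposition 7(c). For $K\le N$ and $M<N$, let $\mathcal B=P_KV_2IP_NV_1P_M$. It suffices to prove
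$$\mathbb E\|\mathcal B-\mathbb E\mathcal B\|_{X^{0,b}\to X^{0,-b}}\lesssim N^{-8\epsilon}(KM)^{1/4}.\tag{18}$$

If $KM\ge N$, then (17) gives $\mathbb E\|\mathcal B\|\lesssim N^{1/2-8\epsilon}(KM)^{-1/4}$, which implies (18).

If $KM<N$, we use the Hilbert–Schmidt norm between the same spaces. The matrix entries of $\mathcal B-\mathbb E\mathcal B$ are $\sum_{\tilde q\sim N}G(\tilde q)\,{:}\hat V_2(q'-\tilde q)\hat V_1(\tilde q-q){:}$. By (G1), Cauchy–Schwarz and (8),
$$\mathbb E\|\mathcal B-\mathbb E\mathcal B\|_{S_2}^2\lesssim\sum_{\tilde q\sim N}|G(\tilde q)|^2f_K(\tilde q)f_M(\tilde q)\lesssim N^{-2-20\epsilon}(KM)^{5/2}\le N^{-20\epsilon}(KM)^{1/2}.$$
This proves (18).

**Step 3: orders one to three.** The bound for $V_1$ follows from (G1), (G2) and (12). The same sum gives $\mathbb E\|V_i\|_{-3/4,b}^2\lesssim1$.

Let $m_Y=|G|^2\,(m*m)$. By (10), $\sum_q\langle q\rangle^\epsilon\lambda(q)^{2b}m_Y(q)\lesssim1$. Hence (G1) and (G2) give
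$$\mathbb E\|Y\|_{0,b}^2+\mathbb E\|Y\|_{L^\infty}^2\lesssim1.\tag{19}$$

Write $\Sigma_{ii'}=\mathbb E[V_iIV_{i'}]$. Wick's formula gives
$$Z=Z^{(3)}+I\Sigma_{32}V_1+I\Sigma_{31}V_2,$$
where $Z^{(3)}$ lies in the third chaos. By (G1), (G2) and (7),
$$\mathbb E\|Z^{(3)}\|_{1/4,1-b}^2+\mathbb E\|Z^{(3)}\|_{L^\infty}^2\lesssim\sum_qm_Y(q)\sum_KK^{-3/2}f_K(q)\lesssim1.$$

For a term $I\Sigma V$, Proposition 7(a) gives $\|I\Sigma V\|_{1/4,1-b}\lesssim\|V\|_{-3/4,b}$. Together with Cauchy–Schwarz in $\tau$, it also gives
$$\sum_q\langle q\rangle^{\epsilon/2}\,|\widehat{I\Sigma e_k}(q)|\lesssim[k]^{\epsilon/2-1}\lambda(k)^b .$$
Since $I\Sigma V=\sum_k\hat V(k)I\Sigma e_k$, it follows from (G1), (G2) and (12) that $\mathbb E\|I\Sigma V\|_{L^\infty}^2\lesssim1$. Therefore $\mathbb E\|Z\|_{\mathcal Z}^2\lesssim1$.

**Step 4: order four.** We bound $V_4^\downarrow Z$ in $X^{-1/4,-b}$. Wick's formula splits it into four kinds of terms.

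*(i) $V_4$ is not contracted.* Symmetrization is a contraction on tensor powers. So the second moment of this part is at most four times that of $\tilde V_4^\downarrow Z$, where $\tilde V_4$ is an independent copy of $V_4$. By (G1) and (7), it is
$$\lesssim\sum_q\mathbb E|\hat Z(q)|^2\sum_{K\le[q]}K^{-1/2}f_K(q)\lesssim\sum_q[q]^{1/2}\,\mathbb E|\hat Z(q)|^2\lesssim1.$$

*(ii) $V_4$ is contracted with $V_3$.* This term is $\mathbb E[V_4^\downarrow IV_3]\,Y$. It is bounded by Proposition 7(c) and (19).

*(iii) There are two contractions.* These terms are $\mathbb E[V_4^\downarrow I\Sigma_{32}V_1]$ and the same with $1$ and $2$ exchanged. Each $e_l^\downarrow$ is a truncated shift of Fourier coefficients, so it has norm at most $1$ on $L^2$. The $L^2$ norm of the term is therefore at most $\sum_{k,l}c(k,l)\|I\Sigma_{32}e_k\|_{L^2}$. This is $O(1)$ by Proposition 7(b).

*(iv) The only contraction joins $V_4$ to $V_2$, or symmetrically to $V_1$.* The Fourier coefficient of this term at $q'$ is $\sum_{k_1,k_3}A(q',k_1,k_3)\,{:}\hat V_1(k_1)\hat V_3(k_3){:}$. With $q=k_1+k_3$,
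$$|A(q',k_1,k_3)|\le\sum_{k+l=q'-q}c(k,l)\,|G(k_1+k)|\,|G(q+k)|\,1_{[q']\le2[q+k]}.$$
Let $\beta(q)=[q]^{-1/4}\lambda(q)^{-b}$. In this sum we have
$$\beta(q')\lesssim\beta(q)[k+l]^{1/4}\langle k+l\rangle^b,\qquad[q]+[k]\lesssim[q+k][k+l].$$
Consequently
$$\sum_{q'}\beta(q')|A|\lesssim\beta(q)\sum_k\frac{m^*(k)}{([q]+[k])\,[k_1+k]\,\lambda(k_1+k)} .$$
Next,
$$\frac1{([q]+[k])[k_1+k]}\lesssim\Phi(k_1,k)\,\frac{1+([k]/[k_1])^{1/2}}{[q]+[k]}\lesssim\frac{\Phi(k_1,k)}{[q]^{1/2}\min([q],[k_1])^{1/2}} .$$
Apply (9) to $m^*$. Then use (G1) and the inclusion $\ell^1\subset\ell^2$ in the variable $q'$. The second moment of the $X^{-1/4,-b}$ norm is
$$\lesssim\sum_{k_1,k_3}\frac{m(k_1)\,m(k_3)}{[q]^{3/2}\min([q],[k_1])\,\lambda(q)^{2b}},$$
which is $O(1)$ by (10). ∎

## 7. Proof of Theorem 1

**Convergence of the stochastic objects.** Put $W_n=-2\rho^2\chi\Psi_n$ and $W_n'=\frac12\tilde\rho\chi\Psi_n$. Define
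$$Y_n=I({:}W_nW_n'{:}),\qquad Z_n=I(W_nY_n),\qquad U_n=IW_n^\uparrow,\qquad D_n=IW_n^\downarrow,$$
$$F_n=D_nZ_n,\qquad Q_n=D_nU_n .$$
We have $\Psi_n=\sum_{j\le n}2^{-\epsilon j}\psi_j$. So each object has the form
$$\sum_{j_1,\dots,j_r\le n}2^{-\epsilon(j_1+\dots+j_r)}O_{j_1\dots j_r},\qquad r\le4,$$
where $\mathbb E\|O_{j_1\dots j_r}\|\lesssim1$ in the corresponding norm of Proposition 8. Almost surely,
$$\sum_{j_1,\dots,j_r}2^{-\epsilon(j_1+\dots+j_r)/2}\|O_{j_1\dots j_r}\|<\infty .$$
Hence the objects converge in these norms at rate $O(2^{-\epsilon n/2})$. From now on $Y,Z,U,D,F,Q$ denote their limits.

For fixed $n$, the operators $IW_n$ and $D_n$ are bounded on $L^2$. Absolute convergence of the series therefore also gives
$$I(W_nY)\to Z,\qquad D_nZ\to F,\qquad D_nU\to Q.\tag{20}$$
Likewise $W_n'$ converges in $C_tH^{-3/4}$. Since $\tilde\rho$ may be taken equal to $1$ on any given ball, $\Psi_n$ converges almost surely in $C([0,1];H^{-3/4}_{\rm loc})$.

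The operators $U_n,D_n,Q_n$ and their limits are *causal*: for $t\le1$, the output on $[0,t]$ depends only on the input on $[0,t]$. The rest of the proof is deterministic.

**Passage to the torus.** Multiply the data by a smooth cutoff equal to $1$ on $\{|x|\le r_0+2\}$ and supported in $\{|x|\le r_0+3\}$. Let $\tilde z$ be $\chi(t)$ times the periodic free wave with these data. Then $\|\tilde z\|_{\mathcal R}\lesssim\|\phi_0\|_{H^{3/4}}+\|\phi_1\|_{H^{-1/4}}$.

By finite speed of propagation, $\tilde z=z$ on $[0,1]\times\{|x|\le r_0\}$. For any solution $v$ of (1) or (2), $v-z$ is supported in $\{|x|\le r_0+1\}$. Thus $v\mapsto v-z+\tilde z$ identifies these equations with their periodic versions. We make this identification from now on.

**The fixed point.** Write $1_T=1_{[0,T]}(t)$. For $(w_1,w_2)\in\mathcal Z\times\mathcal R$ put $w=Z+w_1+w_2$, and consider the system
$$w_1=U1_Tw,\tag{21}$$
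$$w_2=\tilde z+F+Q1_Tw+D1_Tw_2-I\big(1_T\rho^2(Y+w)^2\big).\tag{22}$$
By (4), the maps
$$U1_T:\mathcal Z\to\mathcal Z,\qquad Q1_T:\mathcal Z\to\mathcal R,\qquad D1_T:\mathcal R\to\mathcal R$$
have norm $O(T^\epsilon)$. Moreover,
$$\|I(1_T\rho^2fg)\|_{\mathcal R}\lesssim\|1_Tfg\|_{L^2}\lesssim T^{1/2}\|f\|_{C_tL^4}\|g\|_{C_tL^4}.$$
So for small $T$ the right sides of (21)–(22) define a contraction on a ball of $\mathcal Z\times\mathcal R$.

The same $T$ and the same ball work for the systems built from the objects of index $n$, for all $n$, and for all data in a bounded set. The fixed point is a Lipschitz function of the objects and of the data.

For the system of index $n$, (21) and causality give
$$F_n+Q_n1_Tw+D_n1_Tw_2=D_nw\quad\text{on }[0,T].$$
Since $U_n+D_n=IW_n$, the function $v_n=Y_n+w$ satisfies
$$v_n=\tilde z+Y_n+I(W_nv_n)-I(1_T\rho^2v_n^2)\quad\text{on }[0,T].$$
This is (1). Uniqueness for (1) follows from $\|\mathcal If(t)\|_{H^1}\lesssim\int_0^t\|f(s)\|_{L^2}ds$, the embedding $H^1\subset L^4$ and Gronwall's lemma. This proves assertions 1 and 3, with $v=Y+w$ given by the limiting system.

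**The limiting equation.** Define
$$\mathcal P_T=\big\{(Y+Z+w_1+w_2)|_{[0,T]}:\ (w_1,w_2)\in\mathcal Z\times\mathcal R\text{ satisfies (21)}\big\}.$$
For any $v\in\mathcal P_T$ we have, on $[0,T]$,
$$I(W_nv)=I(W_nY)+U_n1_Tw+D_nZ+D_nU1_Tw+D_n1_Tw_2 .$$
By (20), this converges in $C([0,T];L^4)$ to $Z+w_1+F+Q1_Tw+D1_Tw_2$. Applying $\partial_t^2-\Delta$ to this convergence and to $Y_n\to Y$ shows that $\rho^2\Psi_nv$ and $\rho^2{:}\Psi_n^2{:}$ converge as distributions.

It also follows that, for $v\in\mathcal P_T$, equation (2) is equivalent to (22) on $[0,T]$. In particular, the function $v$ constructed above solves (2).

**Uniqueness.** Given a solution in $\mathcal P_T$, replace $w_2$ by the right side of (22). This changes nothing on $[0,T]$, and yields a solution of (21)–(22) on the whole torus.

The difference $\delta\in\mathcal Z\times\mathcal R$ of two such solutions satisfies $\delta=\mathcal L1_T\delta$. Here $\mathcal L$ is linear and causal, and $\|\mathcal L1_J\|\le C|J|^\epsilon$ for intervals $J\subset[0,T]$.

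Suppose $\delta=0$ on $[0,t_0)$, and take $J=[t_0,t_1]\subset[0,T]$ with $C|J|^\epsilon\le\frac12$. By causality, $\delta'=\mathcal L1_J\delta$ agrees with $\delta$ on $J$. Hence $\delta'=\mathcal L1_J\delta'$, which forces $\delta'=0$. Starting from $t_0=0$, finitely many such steps give $\delta=0$ on $[0,T]$. This proves assertion 2. ∎

## 8. Proof of Theorem 2

Let $\Theta_n=\int f\,\Psi_n^2\,dt\,dx$. Let $\pi_n$ be the spectral measure of $\dot B_n$. By Wick's formula,
$$\operatorname{Var}\Theta_n=2\iint\Big|\int f(t,x)\,\gamma_t(\omega,|\eta|)\,\overline{\gamma_t(\omega',|\eta'|)}\,e^{i(\eta-\eta')\cdot x}\,dt\,dx\Big|^2\pi_n(d\omega,d\eta)\,\pi_n(d\omega',d\eta').$$
This is nondecreasing in $n$.

For $|\omega-r|\le\delta$, large $r$ and bounded $t$,
$$\gamma_t(\omega,r)=\frac{e^{itr}}{2ir}\big(t+O(\delta)+O(r^{-1})\big).$$
Fix $\delta$ small, depending on $f$. Suppose that $\eta,\eta'$ lie in the same cube of side $\delta$, far from the origin, and that $|\omega-|\eta||\le\delta$ and $|\omega'-|\eta'||\le\delta$. Since $\int t^2f>0$, the inner integral then has modulus $\gtrsim(|\eta||\eta'|)^{-1}$. Therefore
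$$\lim_n\operatorname{Var}\Theta_n\gtrsim\sum_{\mathcal Q}\Big(\int_{\mathcal Q}|\eta|^{-1-2H_0}\nu(d\eta)\Big)^2,$$
where $\mathcal Q$ runs over the distant cubes of the grid $\delta\mathbb Z^d$.

Since $\kappa\le0$, the set $\mathcal J=\{i\ge1:H_i<\frac34\}$ is nonempty. For large dyadic $N$, keep the cubes on which $\eta_i\in[N,2N]$ for $i\in\mathcal J$ and $\eta_i\in[0,\delta]$ for $i\notin\mathcal J$. They contribute
$$\gtrsim N^{-2-4H_0}\prod_{i\in\mathcal J}N^{3-4H_i}=N^{-4\kappa}\ge1 .$$
Summing over $N$ shows that $\operatorname{Var}\Theta_n\to\infty$.

The Carbery–Wright inequality [15] states that a real polynomial $P$ of degree at most two in Gaussian variables satisfies
$$\mathbb P(|P|\le A)\le C\,(A/\|P\|_{L^2})^{1/2},$$
with an absolute constant $C$. The inequality passes to $L^2$ limits of such polynomials. Hence, for every $A>0$,
$$\mathbb P(|\Theta_n-c_n|\le A)\le CA^{1/2}(\operatorname{Var}\Theta_n)^{-1/4}\to0 .\qquad∎$$

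## References

1. A. Deya, *A nonlinear wave equation with fractional perturbation*, Ann. Probab. 47 (2019), 1775–1810. We refer to the corrected version, which treats $d\in\{2,3\}$.
2. A. Deya, *On a non-linear 2D fractional wave equation*, Ann. Inst. H. Poincaré Probab. Statist. 56 (2020), 477–501.
3. A. Deya, *On ill-posedness of nonlinear stochastic wave equations driven by rough noise*, arXiv:2112.08758.
4. M. Gubinelli, H. Koch, T. Oh, *Paracontrolled approach to the three-dimensional stochastic nonlinear wave equation with quadratic nonlinearity*, arXiv:1811.07808.
5. T. Oh, M. Okamoto, *Comparing the stochastic nonlinear wave and heat equations: a case study*, arXiv:1908.03490.
6. G. Zhao, *A singular stochastic wave–Klein–Gordon system with rough Gaussian forcing and distinct propagation speeds*, arXiv:2607.10813.
7. G. Li, J. Li, S. Liu, T. Oh, N. Tzvetkov, *Probabilistic well-posedness of dispersive PDEs beyond variance blowup II: quadratic nonlinear wave equation*, arXiv:2611.30936.
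8. T. Oh, N. Tzvetkov, *On probabilistic ill-posedness*, arXiv:2607.07628.
9. J. Bourgain, *Invariant measures for the 2D-defocusing nonlinear Schrödinger equation*, Comm. Math. Phys. 176 (1996), 421–445.
10. Y. Deng, A. Nahmod, H. Yue, *Random tensors, propagation of randomness, and nonlinear dispersive equations*, arXiv:2006.09285.
11. B. Bringmann, *Invariant Gibbs measures for the three-dimensional wave equation with a Hartree nonlinearity II: Dynamics*, arXiv:2009.04616.
12. B. Bringmann, Y. Deng, A. Nahmod, H. Yue, *Invariant Gibbs measures for the three dimensional cubic nonlinear wave equation*, arXiv:2205.03893.
13. F. Lust-Piquard, *Inégalités de Khintchine dans $C_p$ $(1<p<\infty)$*, C. R. Acad. Sci. Paris 303 (1986), 289–292.
14. S. Janson, *Gaussian Hilbert Spaces*, Cambridge University Press, 1997.
15. A. Carbery, J. Wright, *Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\mathbb R^n$*, Math. Res. Lett. 8 (2001), 233–248.
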